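\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Green functions without a computer]{Green functions in small
characteristic without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lusztig--Shoji algorithm gives the Green functions of a finite group
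of Lie type up to certain signs. Geck found these signs for
${^2\!E}_6(3^m)$, $E_7(2^m)$, $E_7(3^m)$, and one of them for $E_8(2^m)$,
by long machine computations. We prove his results by hand, for all $q$
at once. A congruence reduces the problem to five distinguished unipotent
classes. For each of them, the signs can be read off from a tensor of size
at most $2\times 3\times 4$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec0}

Let $G$ be a connected reductive group over $\Bbbk=\overline{\F}_p$, with
Weyl group $W$ and a Frobenius map $F$ relative to $\F_q$. An algorithm of
Lusztig and Shoji expresses the Green functions \cite{DeLu} of $G^F$ in
terms of functions $Y_E$, $E\in\Irr(W)$, each supported on one unipotent
class. Each $Y_E$ is a character of a small finite group multiplied by a
sign $\delta_E$, and the algorithm does not supply that sign.

In type $E_n$, the signs are due to Beynon--Spaltenstein \cite{BeSp} in
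good characteristic, and to Malle \cite{Mal} and Porsch \cite{Por} for
$E_6(2^m)$, ${^2\!E}_6(2^m)$ and $E_6(3^m)$. Geck \cite{Ge} then settled
\[ {^2\!E}_6(3^m),\qquad E_7(2^m),\qquad E_7(3^m),\]
and showed that one sign for the class $E_8(b_6)$ of $E_8(2^m)$ is
$(-1)^m$. He reduces to $m=1$ and counts, by machine, Borel subgroups
containing a given element. The count takes about a week for the hardest
class of $E_7$ and about a year of processor time for $E_8$. L\"ubeck
\cite{Lue} completed type $E_8$ with a faster count based on parabolic
subgroups. Hetz \cite{He} recovers most of the signs in type $E_8$ from
computations with Hecke algebra characters; the class $E_8(b_6)$ for
$q\equiv -1\bmod 3$ is among his exceptions. The work of L\"ubeck--Shoji
\cite{LuSh} on generalised Green functions takes the results of \cite{Ge},
\cite{Lue} as input.

Here we prove Geck's results without a computer; see Theorems~\ref{main}
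and~\ref{main8}. We use the shape of the Lusztig--Shoji algorithm but none
of its numerical output, and we need no reduction to the prime field. The
only tables that enter are those for the Springer correspondence and the
component groups. The proof works in good characteristic as well, and it
gives the sign for $E_8(b_6)$ that was left open in \cite{Ge} and computed
in \cite{Lue}. We do not treat the other classes of $E_8$, nor type $F_4$,
for which \cite{Ge} re-verifies an earlier result.

The signs describe how $F$ permutes the irreducible components of the
variety $\cB_u$ of Borel subgroups containing $u$. This point of view, and
the notion of a split element, come from Shoji \cite{S1} and
Beynon--Spaltenstein \cite{BeSp}. It is enough to understand one well-chosen
orbit of components. We find such an orbit by intersecting $\cB_u$ with an
orbit of a parabolic subgroup, as De Concini--Lusztig--Procesi \cite{DLP} do
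in characteristic~$0$. What remains is elementary geometry: the two summands
of a $2\times2\times2$ tensor, the two tangents from a point to a conic, the
three eigenvalues of a matrix, and the symmetries of a binary cubic.

Section~\ref{sec1} fixes notation and states the results.
Section~\ref{sec2} passes from Levi subgroups to $G$, and
Section~\ref{sec3} constructs components of $\cB_u$.
Sections~\ref{sec4}--\ref{sec6} deal with $E_6$ and ${^2\!E}_6$, $E_7$
and $E_8$.

\section{On Green functions and split elements} \label{sec1}

We assume that $G$ has connected centre and that, for some $\eps=\pm1$,
there is a maximal torus $T_\eps$ with $F(t)=t^{\eps q}$ for all
$t\in T_\eps$. This holds with $\eps=1$ for split groups and with $\eps=-1$
for ${^2\!E}_6$. It is inherited by all Levi subgroups $M\supseteq T_\eps$
(these are $F$-stable), and by $F^n$, with $\eps^n,q^n$ in place of $\eps,q$.

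For $w\in W$, let $T_w$ be obtained from $T_\eps$ by twisting with $w$, and
let $R_w=R_{T_w,1}$ be the Deligne--Lusztig character. It is integer-valued,
and its restriction to unipotent elements is a Green function. Put
$w_\eps=1$ if $\eps=1$, and $w_\eps=w_0$ (the longest element) if $\eps=-1$.
Twisting with $w_\eps$ gives a maximally split torus. For $E\in\Irr(W)$, set
\[R_E=\frac{1}{|W|}\sum_{w\in W}\Tr(w,E)R_w,\qquad\mbox{so that}\qquad
R_w=\sum_E \Tr(w,E)R_E.\]

\subsection*{The Springer correspondence}
Let $u$ be unipotent and $A(u)=C_G(u)/C_G(u)^\circ$. The variety $\cB_u$ has
pure dimension $d=(\dim C_G(u)-\dim T_\eps)/2$; see \cite[\S 5.10]{C2}. Its
top cohomology has a basis indexed by its irreducible components. The
Springer correspondence \cite{LuIC} attaches a unipotent class $C_E$ to each
$E\in\Irr(W)$, in such a way that
\begin{equation}\label{spr}
H^{2d}(\cB_u,\overline{\Q}_\ell)=\bigoplus_{E:\,u\in C_E}E\otimes\rho_E
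\qquad\mbox{as a $W\times A(u)$-module}.
\end{equation}
The $\rho_E$ are distinct irreducible $A(u)$-modules, one of which is
trivial. We write $d_E=d$ if $u\in C_E$.

All unipotent classes are $F$-stable. Suppose that $F(u)=u$. Then $q^{-d}F$
acts on \eqref{spr} by permuting the components, and $F$ acts on
$E\otimes\rho_E$ as
\[w_\eps\otimes(\eps q)^d\psi_E,\qquad\mbox{where $\psi_E$ has finite order}.\]
Replacing $F$ by $F^n$ replaces $\psi_E$ by $\psi_E^n$. Define
$Y_E(u)=\Tr(\psi_E)$ for $u\in C_E^F$, and $Y_E=0$ on all other classes.
Every element of $C_E^F$ is $G^F$-conjugate to a twist $u_a$ of $u$ by some
$a\in A(u)$, and
\begin{equation}\label{twist}
Y_E(u_a)=\Tr(a\psi_E,\rho_E).
\end{equation}

\begin{thm}[Lusztig, Shoji] \label{ls}
The functions $Y_E$ are integer-valued and linearly independent. There are
polynomials $P_{E',E}\in\Q[t]$, depending on $G$ but not on $F$, such that
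\[R_E=\sum_{E'}P_{E',E}(\eps q)\,Y_{E'}\qquad\mbox{on unipotent elements}.\]
Here $P_{E,E}=t^{d_E}$, and $P_{E',E}=0$ for $E'\neq E$ unless
$C_{E'}\subseteq\overline{C}_E\setminus C_E$.
\end{thm}

\begin{proof}
For fixed $F$, with integer coefficients, this is \cite[\S 24]{L2e}. It
applies to the Green functions of \cite{DeLu}, for all $p$ and $q$, by
\cite{L5}, \cite{S2}, \cite{L10}. By \cite[24.4]{L2e}, the coefficients form
the unique block triangular solution of a matrix equation whose right hand
side has the entries $|W|^{-1}\sum_w\Tr(w,E)\Tr(w,E')[G^F:T_w^F]$. These
entries are values at $\eps q$ of polynomials independent of $F$. So the
coefficients are values at $\eps q$ of rational functions independent of
$F$. A rational function taking integer values at infinitely many integers
is a polynomial.
\end{proof}

We call $u$ \textit{split} if $\psi_E=1$ for all $E$ with $u\in C_E$. For
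$\eps=1$, this says that $F$ fixes every component of $\cB_u$. The property
depends only on the image of $u$ in $G/Z(G)$. If $u$ is split, then
$Y_E(u_a)=\Tr(a,\rho_E)$. Hence \textit{the Green functions are determined
once a split element is known in each class}.

\begin{rem}
If $F$ acts trivially on $A(u)$, then $\psi_E$ is a scalar $\pm1$. For
$\eps=1$, this scalar is the sign $\delta_E$ of \cite{Ge}. For ${^2\!E}_6$,
Geck uses Lusztig's preferred extension $(-1)^{a_E}w_0$, and then
$\delta_E=(-1)^{a_E+d_E}\psi_E$. For the two representations attached to the
class $E_6(a_3)$ we have $a_E=d_E=3$, so again $\delta_E=\psi_E$.
\end{rem}

\subsection*{The results}
Let $G$ be simple and adjoint, of type $E_n$. Fix an $F$-stable Borel
subgroup $B$ and an $F$-stable maximal torus $T\subseteq B$. The simple
roots $\alpha_1,\alpha_3,\alpha_4,\ldots,\alpha_n$ form a chain, and
$\alpha_2$ is joined to $\alpha_4$. We write $n_1n_2\ldots$ for the root
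$\sum n_i\alpha_i$, and $x_\beta(t)$ for root elements.

\begin{table}[htbp]\caption{Roots defining split elements}\label{tabR}
\begin{center}\small
$\begin{array}{ccl}\hline G & C & R\\\hline
E_6 & E_6(a_3) & 100000,\,001000,\,000100,\,000010,\,000001,\,111111\\
E_7 & E_6(a_3) & 1010000,\,0111000,\,0011100,\,1111000,\,0101110,\,0001111\\
E_7 & E_7(a_3) & 1000000,\,0101000,\,0011000,\,0101100,\,0111100,\,0000110,\,
0000001\\
E_7 & E_7(a_4) & 1000000,\,0111000,\,0011100,\,0101100,\,0001110,\,0011110,\,
0000011\\\hline
\end{array}$
\end{center}
\end{table}

\begin{thm} \label{main}
Let $G^F$ be of type $E_6$, ${^2\!E}_6$ or $E_7$, with $q$ arbitrary. Then
every unipotent class $C$ contains a split element. More precisely:
\begin{itemize}
\item[(a)] If $\rho_E$ is trivial whenever $C_E=C$, then every element of
$C^F$ is split.
\item[(b)] Every $F$-fixed regular or subregular unipotent element of a Levi
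subgroup $M\supseteq T_\eps$ is split in $G$.
\item[(c)] Let $C,R$ be as in Table~\ref{tabR}, with $p\neq2$ in the last
row. Every $F$-fixed product $\prod_{\beta\in R}x_\beta(t_\beta)$, taken in
any order and with all $t_\beta\neq0$, lies in $C$ and is split.
\item[(d)] If $C=E_7(a_5)$, then the elements $u\in C^F$ with
$|C_G(u)^F|=6q^{21}$ are split.
\end{itemize}
\end{thm}

The products in (c) include the representatives used in \cite{Ge}, which go
back to Mizuno, for every choice of a Chevalley basis.

Parts (a)--(d) cover all classes. Indeed, by Spaltenstein's tables
\cite{Spa}, a non-trivial $\rho_E$ can occur only for the classes in (c) and
(d) and for
\begin{gather*}
A_2,\quad A_2{+}A_1,\quad A_3{+}A_2,\quad A_4,\quad A_4{+}A_1,\quad A_6,\\
D_4(a_1),\quad D_4(a_1){+}A_1,\quad D_5(a_1),\quad E_6(a_1).
\end{gather*}
Each of these ten is regular or subregular in the Levi subgroup indicated by
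its name.

\begin{thm} \label{main8}
Let $G$ be of type $E_8$ and $p\neq3$. Let $u_0$ be an $F$-fixed element of
the class $E_8(b_6)$ with $|C_G(u_0)^F|=6q^{28}$. The signs with respect to
$u_0$ are
\[\delta_{2240_{10}}=\delta_{175_{12}}=1,\qquad
\delta_{840_{13}}=\begin{cases}\phantom{-}1&\mbox{if $q\equiv 1\bmod 3$},\\
-1&\mbox{if $q\equiv-1\bmod3$}.\end{cases}\]
In particular, $\delta_{840_{13}}=(-1)^m$ for $q=2^m$.
\end{thm}

\section{On the passage from a Levi subgroup to $G$} \label{sec2}

In this section, $G$ is any group as at the beginning of Section~\ref{sec1}.

\begin{lem} \label{triv}
If $\rho_E$ is trivial, then $\psi_E=1$ for every $u\in C_E^F$.
\end{lem}

\begin{proof}
If $\eps=1$, this holds because the sum of all components is fixed by $A(u)$
and by $q^{-d}F$. So, for every split Frobenius map, the constant function
$1$ on unipotent elements is the sum of those $Y_E$ for which $\rho_E$ is
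trivial. It is also the restriction of $R_{\mathbf 1}$, where $\mathbf 1$ is
the trivial $W$-module \cite[7.14.1]{DeLu}. By linear independence, the
polynomial $P_{E,\mathbf 1}$ is $1$ if $\rho_E$ is trivial and $0$
otherwise. For $\eps=-1$, the identity $R_{\mathbf 1}=1$ now gives the claim.
\end{proof}

The next result is a version for Frobenius maps of the induction theorem for
Springer representations \cite{Lind}.

\begin{prop} \label{levi}
Let $M\supseteq T_\eps$ be a Levi subgroup. If $u\in M^F$ is split in $M$,
then it is split in $G$.
\end{prop}

\begin{proof}
Let $E\in\Irr(W)$ with $u\in C_E$, and choose $N\geq1$ with $\psi_E^N=1$.
Let $n\geq 1$, put $x=(\eps q)^n$, and let $r$ be a prime dividing $x-1$. If
$r$ exceeds a bound depending only on $G$, then there is $s\in Z(M)$ with
$s^r=1$ and $C_G(s)^\circ=M$. Note that $F^n(s)=s^x=s$.

We work in $G^{F^n}$. The character formula \cite[Theorem~4.2]{DeLu} says
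that $w\mapsto R_w(su)$ is the class function induced from the function
$w\mapsto R^M_w(u)$ on the Weyl group $W_M$ of $M$. Hence
\[R_E(su)=\sum_{E'\in\Irr(W_M)}\langle E|_{W_M},E'\rangle\,R_{E'}^M(u).\]
Since $u$ is split in $M$ for every power of $F$, Theorem~\ref{ls} shows
that the right hand side equals $f(x)$, where $f\in\Q[t]$ does not depend on
$n$. An integer-valued virtual character takes congruent values modulo $r$
at $su$ and at $u$. So, if $r$ is also prime to $|W|$ and to the
denominators of $f$, then
\[\Tr(\psi_E^n)\equiv x^{d_E}\Tr(\psi_E^n)=R_E(u)\equiv R_E(su)=f(x)\equiv
f(1)\pmod r.\]
As $n$ runs through a residue class modulo $N$, the left hand side is
constant, and arbitrarily large primes $r$ occur by Zsigmondy's theorem.
Thus $\Tr(\psi_E^n)=f(1)$ for all $n$. Taking $n=1$ and $n=N$, we get
$\Tr(\psi_E)=\dim\rho_E$. As $\psi_E$ has finite order, $\psi_E=1$.
\end{proof}

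\begin{proof}[Proof of Theorem~\ref{main}(a),(b)]
Part (a) is Lemma~\ref{triv}. In (b), the group $M$ is simply laced, so the
variety $\cB_u$ for $M$ is a point or a Dynkin curve with at most one line
of each type \cite[\S3.10]{St}. The centraliser of $u$ in $M$ therefore
fixes every component. So $u$ is split in $M$ by Lemma~\ref{triv}, and in
$G$ by Proposition~\ref{levi}.
\end{proof}

\section{On the components of $\cB_u$ for five distinguished classes}
\label{sec3}

From now on, $G$ is simple and adjoint, and $G,C,I$ are as in a row of
Table~\ref{tabV}. The last two columns are taken from \cite{Spa}; they list
first the $E$ for which $\rho_E$ is trivial. In the rows with $\fS_3$, the
second $\rho_E$ has dimension $2$ and the third is the sign.

\begin{table}[htbp]\caption{Five distinguished classes
($H=H_1\otimes H_2\otimes H_3$)}\label{tabV}
\begin{center}\footnotesize
$\begin{array}{lccccll}\hline
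C & I & \dim H_i & V & \dim V & A(u) & E\\\hline
E_6(a_3) & 1,4,6 & 2,2,2 & H\oplus H_2^*\oplus H_3^* & 12 & \Z/2\Z &
30_3,\,15_5\\
E_7(a_3) & 1,4,6,7 & 2,2,2 & H\oplus H_2^*\oplus H_3^*\oplus\Bbbk & 13 &
\Z/2\Z & 56_3,\,21_6\\
E_7(a_4),\,p\neq2 & 1,4,7 & 2,2,3 & H\oplus H_2^*\oplus H_3^* & 17 & \Z/2\Z &
189_5,\,15_7\\
E_7(a_5) & 4,7 & 2,3,3 & H\oplus H_3^* & 21 & \fS_3 &
315_7,\,280_9,\,35_{13}\\
E_8(b_6),\,p\neq3 & 4,8 & 2,3,4 & H\oplus H_3^* & 28 & \fS_3 &
2240_{10},\,175_{12},\,840_{13}\\\hline
\end{array}$
\end{center}
\end{table}

\subsection{The module $V$} \label{sub31}
The level of a root $\sum n_i\alpha_i$ is $\sum_{i\in I}n_i$. Let
$P=LU\supseteq B$ be the parabolic subgroup whose Levi factor $L\supseteq T$
has the roots of level~$0$. Let $U'\subseteq U$ be the product of the root
subgroups of level at least $2$. Then $V=U/U'$ is an $L$-module whose
weights are the roots of level~$1$. It has one minuscule summand, of lowest
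weight $\alpha_i$, for each $i\in I$. We have
\[L/Z(L)=\PGL(H_1)\times\PGL(H_2)\times\PGL(H_3),\]
where the factors contain the roots $\alpha_2,\alpha_3,\alpha_5$,
respectively. The summands of $V$ are listed in Table~\ref{tabV}. In every
row, $\dim V=\dim L$.

Take bases of weight vectors $a_i,b_j,c_k$ of $H_1,H_2,H_3$, numbered from
$0$ in increasing order, and abbreviate $a_i\otimes b_j\otimes c_k$ to
$a_ib_jc_k$. A root of level $1$ with $n_4=1$ is then the weight of
\[a_ib_jc_k,\qquad\mbox{where}\quad i=n_2,\quad j=n_1+n_3,\quad
k=n_5+n_6+n_7.\]
The dual basis vector $c_k^*$ has weight $\alpha_{5+k}+\cdots+\alpha_h$,
where $h=4+\dim H_3$. If $1\in I$, then $b_0^*$ and $b_1^*$ have weights
$\alpha_1+\alpha_3$ and $\alpha_1$.

For $u\in U$, let $\bar u\in V$ be its image and $\Gamma$ the stabiliser of
$\bar u$ in $L$. We write $m,g,f$ for the components of $\bar u$ in
$H,H_2^*,H_3^*$. The torus $Z(L)$ acts faithfully on the summands by
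independent scalars. So, if no component of $\bar u$ is zero, $\Gamma$ is
isomorphic to the subgroup of $L/Z(L)$ that fixes the line through each
component.

All explicit elements below are products $\prod_{\beta\in R}x_\beta(t_\beta)$,
with $t_\beta\neq 0$, over a linearly independent set $R$ of roots of
level~$1$. After composing the above coordinates on $V$ with an element of
$T$, we may and do assume that $\bar u$ is the sum of the basis vectors with
weights in $R$.

We shall use Richardson's theorem \cite[\S5.2]{C2}. For any parabolic
subgroup $P=LU$, there is a unique unipotent class meeting $U$ in a dense
subset. This subset is a single $P$-orbit, and its elements satisfy
$\dim C_G(u)=\dim L$ and $C_G(u)^\circ\subseteq P$. For our five parabolic
subgroups, that class is the class $C$ in Table~\ref{tabV}.

\begin{lem} \label{rich}
An element $u\in U$ lies in $C$ if and only if $\Gamma$ is finite. In this
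case, $C_G(u)^\circ\subseteq U$ and the map $C_P(u)\to\Gamma$ is surjective.
In particular, $|\Gamma|\leq|A(u)|$, and $A(u)=\Gamma$ if equality holds.
\end{lem}

\begin{proof}
As $\dim V=\dim L$, the group $\Gamma$ is finite exactly when the orbit
$L\bar u$ is dense. This is the case if $u\in C$. Then
$C_G(u)^\circ=C_P(u)^\circ\subseteq U$, so the $U$-class of $u$ has dimension
$\dim U-\dim L=\dim U'$. This class is contained in $uU'$, and it is closed
since $U$ is unipotent. Hence it equals $uU'$. It follows that $C\cap U$ is
the full preimage of the dense $L$-orbit and that $C_P(u)\to\Gamma$ is
surjective.
\end{proof}

\subsection{A finite orbit of flags} \label{sub32}
Let $F$ be split and $u\in C\cap U^F$. Let $\mu$ be a real linear form on
the root lattice that vanishes on no root. (We shall specify $\mu$ by its
values on the weights of $V$. A small perturbation ensures the last
condition.) Let $B_\mu\supseteq T$ be the Borel subgroup whose roots are
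those with $\mu>0$. Put $L_\mu=L\cap B_\mu$ and $U_\mu=U\cap B_\mu$, and let
$V_\mu$ be the image of $U_\mu$ in $V$. Note that
$\dim L/L_\mu=d=\dim\cB_u$. Both $\Gamma$ and $F$ act on
\[Z=\{lL_\mu\in L/L_\mu\mid l^{-1}\bar u\in V_\mu\}.\]

\begin{prop} \label{key}
Suppose that $\mu$ is negative on exactly $d$ weights of $V$, and that
$Z\neq\varnothing$. Then $Z$ is a single $\Gamma$-orbit. If moreover
$A(u)=\Gamma$ and $F$ fixes $Z$ pointwise, then $\psi_E=1$ whenever $\rho_E$
occurs in the permutation module on $Z$.
\end{prop}

\begin{proof}
We have $\dim V_\mu=\dim L_\mu$. Since $\Gamma$ is finite, every
$L_\mu$-orbit in $V_\mu\cap L\bar u$ is dense in $V_\mu$. So there is only
one such orbit, which means that $\Gamma$ is transitive on $Z$.

Let $X$ be the set of those points of $\cB_u$ that lie in the $P$-orbit of
$B_\mu$. Thus
\[X=\{y\in P\mid y^{-1}uy\in U_\mu\}/L_\mu U_\mu .\]
By Lemma~\ref{rich}, an element of $U_\mu$ with image in $L\bar u$ is
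$P$-conjugate to $u$; so $X\neq\varnothing$. The condition on $y$ consists
of $\dim U-\dim U_\mu$ equations. Hence every irreducible component of $X$
has dimension at least
\[\dim P-(\dim U-\dim U_\mu)-\dim L_\mu U_\mu=\dim L/L_\mu=d,\]
and its closure is a component of $\cB_u$.

The projection $P\to L$ induces a map $X\to Z$ that commutes with $C_P(u)$
and $F$. It is surjective by transitivity, and it is constant on components
because $Z$ is finite. So the permutation module on $Z$ is a subquotient of
\eqref{spr}, compatibly with $A(u)$ and $q^{-d}F$. The last assertion
follows.
\end{proof}

\section{On the Green functions of untwisted and twisted $E_6$} \label{sec4}

\subsection{Tensors of size $2\times2\times2$} \label{sub41}
In this subsection, $C$ is $E_6(a_3)$ in type $E_6$, with $\eps=\pm1$, or
$E_7(a_3)$ in type $E_7$. The representation $E$ with non-trivial $\rho_E$
is $15_5$ or $21_6$. In both cases, it is the exterior square of the
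reflection representation.

\begin{prop} \label{cube}
Let $u\in U^F$, and suppose that
\[m=a\otimes b\otimes c+a'\otimes b'\otimes c',\]
where $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ are bases. Suppose that
$g(b),g(b'),f(c),f(c')$ are non-zero, as is the last component of $\bar u$
in type $E_7$. Then $u\in C$. If $F$ fixes the point $[a']\in\PP(H_1)$, then
$u$ is split.
\end{prop}

\begin{proof}
The two summands of $m$ are unique, because $b\otimes c$ and $b'\otimes c'$
span the only two lines of singular matrices in the image of
$m\colon H_1^*\to H_2\otimes H_3$. So $\Gamma^\circ$ fixes three distinct
points $[b],[b'],\ker g$ of $\PP(H_2)$, and likewise three points of
$\PP(H_3)$. It acts trivially on these two lines, and hence on $\PP(H_1)$.
Thus $\Gamma$ is finite and $u\in C$.

Let $Q\supseteq B$ be the parabolic subgroup whose Levi factor $M$ has the
simple roots $\alpha_2,\alpha_4$. It is $F$-stable, and $Q\cap L$ is the
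stabiliser of $([b_1],[c_1])$. Choose $l\in L$ taking this pair to
$([b],[c'])$. In $l^{-1}m$, the coefficients of $a_0b_0c_0$ and $a_1b_0c_0$
vanish. So $l^{-1}ul$ involves none of the roots $\alpha_2$, $\alpha_4$,
$\alpha_2+\alpha_4$; that is, $u$ lies in the unipotent radical of
$lQl^{-1}$. The pair $([b'],[c])$ gives a second conjugate of $Q$ with this
property. As $\dim M=\dim L$, the class $C$ is the Richardson class of $Q$.
So $A(u)$ is transitive on such conjugates, and there are no others.

For unipotent $v\in G^F$, let $n(v)$ be the number of $F$-stable conjugates
of $Q$ whose unipotent radical contains $v$. If $F$ fixes $[a']$, then it
fixes both summands of $m$. For $\eps=1$, it then fixes our two conjugates.
For $\eps=-1$, it exchanges $[b]$ with $[c]$ and $[b']$ with $[c']$, so it
swaps the two conjugates. Thus
\begin{equation}\label{count}
n(u)=1+\eps.
\end{equation}

We compute $n$ in a second way. The Steinberg character of $M^F$ is $q^3$ at
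the identity and $0$ at all other unipotent elements. It is also the
alternating average of the six Deligne--Lusztig characters of $M^F$ with
trivial torus character \cite[\S7.6]{C2}. Put
$e=\frac16\sum_{w\in W_M}\sgn(w)w$. Harish-Chandra induction gives
\[q^3n(v)=\sum_{E'\in\Irr(W)}\Tr(ew_\eps,E')\,R_{E'}(v).\]
The left hand side vanishes outside $\overline C$. By triangularity and
linear independence in Theorem~\ref{ls}, only those $E'$ with
$C_{E'}\subseteq\overline C$ have a non-zero coefficient. On $C^F$,
therefore, only the two $E'$ with $C_{E'}=C$ contribute, and $d_{E'}=3$ for
both. The space $eE$ is spanned by $\alpha_2\wedge\alpha_4$, which is fixed
by $w_\eps$. Using Lemma~\ref{triv}, we obtain $n=\kappa+\eps Y_E$ on $C^F$,
for a constant $\kappa$. On $C^F$, we have $0\leq n\leq2$, and $Y_E$ takes
both values $\pm1$ by \eqref{twist}. Hence $\kappa=1$. Comparison with
\eqref{count} gives $Y_E(u)=1$, so $u$ is split.
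\end{proof}

\subsection{The class $E_6(a_3)$} \label{sub42}
Let $G$ be of type $E_6$, and let $u$ be given by the first row of
Table~\ref{tabR}. The roots
\[(\alpha_1',\ldots,\alpha_6')=(-111100,\;-011210,\;111110,\;000100,\;
011111,\;-010111)\]
have the same inner products as $\alpha_1,\ldots,\alpha_6$, so they form a
base of the root system. The graph automorphism permutes them in the same
way as it permutes the $\alpha_i$. We may therefore use this base in place
of the original one, also in the twisted case. The roots in $R$ become the
weights of
\[a_1b_1c_0,\quad c_0^*,\quad a_0b_0c_0,\quad b_0^*,\quad a_1b_0c_1,\quad
a_1b_1c_1.\]
Thus $g=b_0^*$, $f=c_0^*$ and
\[m=(a_0-a_1)\otimes b_0\otimes c_0+a_1\otimes(b_0+b_1)\otimes(c_0+c_1).\]
The point $[a_1]$ is $F$-fixed, since $F$ preserves $T$ and the root
$\alpha_2'$. By Proposition~\ref{cube}, $u$ lies in $C$ and is split. Such
$F$-fixed products exist in the twisted case too, because the graph
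automorphism preserves $R$ and moves each root of $R$ to itself or to an
orthogonal root. This completes the proof of Theorem~\ref{main} for $E_6$
and ${^2\!E}_6$.

\section{On the Green functions of type $E_7$} \label{sec5}

Let $G$ be of type $E_7$. In \S\S\ref{sub51}--\ref{sub53}, the element $u$
is given by the corresponding row of Table~\ref{tabR}.

\subsection{The class $E_6(a_3)$} \label{sub51}
The roots
\[(\alpha_1',\ldots,\alpha_6')=(0000110,\;-1000000,\;0101000,\;1010000,\;
0001100,\;0000011)\]
are the simple roots of a Levi subgroup $M\supseteq T$ of type $E_6$. With
respect to them, the roots in $R$ are the weights of $a_0b_0c_0$,
$a_1b_1c_0$, $a_1b_0c_1$, $a_0b_1c_0$, $b_0^*$, $c_0^*$. Thus $g=b_0^*$,
$f=c_0^*$ and
\[m=(a_0+a_1)\otimes(b_0+b_1)\otimes c_0+a_1\otimes b_0\otimes(c_1-c_0).\]
By Proposition~\ref{cube} for $M/Z(M)$, the element $u$ lies in the class
$E_6(a_3)$ and is split in $M$. By Proposition~\ref{levi}, it is split
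in~$G$.

\subsection{The class $E_7(a_3)$} \label{sub52}
Here $g=b_1^*$, $f=c_0^*$, the last component of $\bar u$ is non-zero, and
\[m=(a_0-a_1)\otimes b_1\otimes c_0+a_1\otimes(b_0+b_1)\otimes(c_0+c_1).\]
So Proposition~\ref{cube} applies directly.

\subsection{The class $E_7(a_4)$ for $p\neq2$} \label{sub53}
Here $g=b_1^*$ and $f=c_1^*$. Viewed as a map $H_3^*\to H_1\otimes H_2$, the
tensor $m$ is
\[(x,y,z)=xc_0^*+yc_1^*+zc_2^*\;\longmapsto\;
z\,a_0b_0+(y+z)\,a_0b_1+y\,a_1b_0+x\,a_1b_1.\]
The image is singular on the smooth conic $K\subseteq\PP(H_3^*)$ with
equation $xz=y(y+z)$. Taking the two factors of a matrix of rank one
identifies $K$ with $\PP(H_1)$ and with $\PP(H_2)$. As $p\neq2$, exactly two
tangents of $K$ pass through $f=(0,1,0)$. They touch $K$ at $(1,0,0)$ and
$(1,2,-4)$, which correspond to $[b_1]$ and $[2b_0+b_1]$ in $\PP(H_2)$. The
group $\Gamma^\circ$ fixes these two points and also $\ker g=[b_0]$. So it
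acts trivially on $\PP(H_2)$, hence on $K$, hence on $\PP(H_1)$ and
$\PP(H_3^*)$. Thus $u\in C$.

Let $\mu$ take the values $2(i+j+k)-3$ on $a_ib_jc_k$, $3-2j$ on $b_j^*$,
and $3-2k$ on $c_k^*$. It is negative on exactly $d=5$ weights, namely those
of
\[a_0b_0c_0,\quad a_1b_0c_0,\quad a_0b_1c_0,\quad a_0b_0c_1,\quad c_2^*.\]
So a point of $Z$ consists of points $[a]\in\PP(H_1)$, $[b]\in\PP(H_2)$ and
a point $[h]$ on a line $\Lambda\subseteq\PP(H_3^*)$, such that
\[m(h)\in\Bbbk\,a\otimes b,\qquad m(\Lambda)\subseteq a\otimes H_2+
H_1\otimes b,\qquad f\in\Lambda.\]
In other words, $\Lambda$ is tangent to $K$ at $[h]$ and passes through $f$.
Hence $|Z|=2$. Since $\bar u\in V_\mu$, one of the two points is the base
point $L_\mu$, so $F$ fixes both. By Lemma~\ref{rich} and
Proposition~\ref{key}, we have $A(u)=\Gamma$ and $u$ is split. This
completes the proof of Theorem~\ref{main}(c).

\subsection{The class $E_7(a_5)$} \label{sub54}
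Take any $u\in C\cap U^F$, and view $m$ as a pencil of maps $H_2^*\to H_3$
parametrised by $H_1^*$. As $L\bar u$ is dense, the pencil has three
distinct singular members. So it is diagonal in suitable bases, with
pairwise non-proportional linear forms as entries.

Let $\mu$ take the values $2i+6j+4k-9$ on $a_ib_jc_k$ and $9-4k$ on $c_k^*$.
It is negative on exactly $d=7$ weights: those of $a_ib_jc_k$ with
$j+k\leq1$, and that of $a_0b_0c_2$. So a point of $Z$ consists of complete
flags in $H_2^*$ and $H_3$ that make the pencil triangular, together with
the point of $\PP(H_1^*)$ where the first diagonal entry vanishes. These
data correspond to the six orderings of the singular members.

By Lemma~\ref{rich} and Proposition~\ref{key}, the group $A(u)=\Gamma$
permutes the singular members as $\fS_3$. After twisting $u$ by an element
of $C_P(u)$, using Lang's theorem in $P$, we may assume that $F$ fixes all
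three. Then $F$ fixes $Z$ pointwise. As $Z$ affords the regular
representation, $u$ is split and $F$ acts trivially on $A(u)$. The group
$C_G(u)^\circ$ is unipotent of dimension $21$, so $|C_G(u)^F|=6q^{21}$. The
two other $G^F$-classes in $C^F$ have centraliser orders $2q^{21}$ and
$3q^{21}$. This proves Theorem~\ref{main}(d).

\section{On the class $E_8(b_6)$} \label{sec6}

We prove Theorem~\ref{main8}. Let $G$ be of type $E_8$ and $p\neq3$. Let
$u\in U^F$ be a product of eight root elements, with
\[m=\sum_{i+j+k=3}a_ib_jc_k,\qquad f=c_0^*+c_3^*.\]

\subsection{The stabiliser}
Identify $H_1^*,H_2^*,H_3$ with the spaces of binary forms of degree
$1,2,3$, through $a_i^*=x^iy^{1-i}$, $b_j^*=x^jy^{2-j}$, $c_k=x^{3-k}y^k$.
Then $m\colon H_1^*\otimes H_2^*\to H_3$ is multiplication of forms, and $f$
is the sum of the evaluations at $(1,0)$ and $(0,1)$.

The stabiliser of $[m]$ in $L/Z(L)$ is $\PGL_2$, acting by substitution.
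Indeed, an element fixing $[m]$ and acting trivially on $\PP(H_1)$ preserves
each hyperplane $\lambda H_2^*\subseteq H_3$, for $0\neq\lambda\in H_1^*$.
So it fixes every point of the twisted cubic of evaluations in
$\PP(H_3^*)$. It is then trivial on $\PP(H_3)$, and hence on $\PP(H_2)$.

Any four points of the twisted cubic are linearly independent, so $[f]$ lies
on only one secant. Thus $\Gamma$ preserves the pair of points $(1:0)$,
$(0:1)$. The substitution $x\mapsto tx$ fixes $[f]$ if and only if $t^3=1$,
and the interchange of $x$ and $y$ fixes $f$. Therefore $\Gamma\cong\fS_3$,
and its elements $s^{\pm1}$ of order $3$ lie in $T$. By Lemma~\ref{rich},
$u\in C$ and $A(u)=\Gamma$.

\subsection{The sign for $840_{13}$}
Let $\mu$ take the values $\xi_i+\eta_j+\zeta_k$ on $a_ib_jc_k$ and
$2-\zeta_k$ on $c_k^*$, where
\[\xi=(0,-2),\qquad \eta=(0,-2,4),\qquad \zeta=(-1,5,3,1).\]
It is positive on the eight weights occurring in $\bar u$. The six sums
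$\xi_i+\eta_j$ are $4,2,0,-2,-2,-4$, and they give $0,0,1,2,2,3$ negative
weights in $H$. There are two more in $H_3^*$, making $10=d$ in all. So
Proposition~\ref{key} applies, and $Z$ is the $\Gamma$-orbit of the base
point $L_\mu$.

The group $L_\mu$ contains $s\in T$. It contains no involution of $\Gamma$,
since these exchange $[a_0]$ and $[a_1]$. Hence $|Z|=2$, and $F$ fixes both
points. For $E=840_{13}$ we conclude that $\psi_E=1$ at $u$, so that
\[Y_E(u_a)=\sgn(a)\qquad\mbox{for all $a\in A(u)$}.\]

Every automorphism of $\fS_3$ is inner. So there is a unique $a\in A(u)$
such that $F$ acts trivially on $A(u_a)$. Up to $G^F$-conjugacy, $u_a$ is
the element $u_0$ with $|C_G(u_0)^F|=6q^{28}$. The permutation $a$ is even
if and only if $F$ fixes $s$. Since $s\in T$, we have $F(s)=s^q$. Thus
$\delta_{840_{13}}=\sgn(a)$ is $1$ if $q\equiv1\bmod3$, and $-1$ otherwise.

\subsection{The other two signs}
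By Lemma~\ref{triv}, $\delta_{2240_{10}}=1$. So $q^{-d}F$ acts trivially on
the $A(u_0)$-invariants in \eqref{spr}, which means that $F$ preserves every
$A(u_0)$-orbit of components of $\cB_{u_0}$. The two-dimensional module
$\rho_{175_{12}}$ occurs in the permutation module on some orbit, and this
orbit has size $3$ or $6$. The action of $F$ on it commutes with $\fS_3$.
If the size is $3$, then $F$ is the identity on the orbit. If the size is
$6$, then $F$ is right multiplication by an element of $\fS_3$ that acts as
a scalar in the two-dimensional module, so again $F$ is the identity. Hence
$\delta_{175_{12}}=1$, and Theorem~\ref{main8} is proved. \qed

\end{document}
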